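\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,bm}
\usepackage{enumitem}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title[Spectral balance and a common hyperplane]{Spectral Balance and a Common Hyperplane in the Alexandrov--Fenchel Inequality}
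\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Alexandrov--Fenchel type inequality of Brauner and
Ortega-Moreno, in which a function with a spectrally balanced, possibly indefinite
Hessian serves as a reference body. The underlying matrix inequality was first obtained
by induction and homotopy. We read it off from Alexandrov's classical inequality: the
relevant quadratic form is a nonnegative combination of classical ones, all of which are
nonpositive on one explicit hyperplane. The argument needs only a strictly weaker
condition on the eigenvalues.
\end{abstract}

\maketitle

\section{Introduction}

Write $\K^n$ for the set of convex bodies in $\R^n$ and $\BB$ for the Euclidean unit ball.
Polarizing the volume with respect to Minkowski addition produces the \emph{mixed volume}
$\V(K_1,\ldots,K_n)$; our reference for its theory is~\cite{Schneider}. The
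Alexandrov--Fenchel inequality says that, once $n-2$ of the arguments are fixed, the
remaining two obey a reverse Cauchy--Schwarz inequality. In other words, a certain quadratic
form on differences of support functions is hyperbolic.

Since every $\zeta\in C^2(\Sph)$ is such a difference, it can also be placed among the fixed
arguments. Brauner and Ortega-Moreno~\cite{BO} recently found that hyperbolicity can
survive even if $\zeta$ is not a support function. Their hypothesis concerns $D^2\zeta(u)$,
the restriction to $u^\perp$ of the Hessian of the one-homogeneous extension of $\zeta$.
They call a symmetric matrix $Z$ with eigenvalues $\lambda_1\leq\cdots\leq\lambda_d$
\emph{spectrally $k$-balanced} if $\lambda_1+\cdots+\lambda_{k+1}\geq\lambda_d$.

The purpose of this article is to give a simpler proof of their theorem. The proof leads to
the quantity
\[
  \beta_k(Z)=\frac{\lambda_1+\cdots+\lambda_k}{k}-\frac{\lambda_d-\lambda_{k+1}}{k+1},
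  \qquad 1\leq k\leq d-2,
\]
and we call $Z$ \emph{weakly $k$-balanced} if $\beta_k(Z)\geq0$. Spectral balance means that
$\lambda_1+\cdots+\lambda_k$ is at least the nonnegative number $\lambda_d-\lambda_{k+1}$, so
it implies weak balance. The converse is false: $\diag(-1,3,3,6)$ is weakly $2$-balanced, but
it is neither spectrally $2$-balanced nor positive semidefinite. The following statement
therefore contains the main result of~\cite{BO}, which is Theorem~A there. A superscript
$[r]$ indicates $r$ copies of an argument.

\begin{thmintro}\label{thm:A}
Let $2<j\leq n-1$ and $\zeta\in C^2(\Sph)$. Suppose that at each $u\in\Sph$ the matrix
$D^2\zeta(u)$ is positive semidefinite or weakly $(n-j)$-balanced. Then for all
$K,L\in\K^n$ and every tuple $\bm M=(M_1,\ldots,M_{j-2})$ in $\K^n$,
\begin{equation}\label{eq:AF}
  \V(K,L,\bm M,\zeta,\BB^{[n-j-1]})^2
  \geq \V(K,K,\bm M,\zeta,\BB^{[n-j-1]})\,\V(L,L,\bm M,\zeta,\BB^{[n-j-1]}).
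\end{equation}
\end{thmintro}

As in~\cite{BO}, we pass from a pointwise inequality for mixed discriminants
to~\eqref{eq:AF} by the Bochner method of Shenfeld and van Handel~\cite{SvH}. That step is
short, and we claim no novelty for it. The difficulty lies in the pointwise inequality.

\subsection*{A mixed discriminant inequality}

Let $\Sym^2(\R^d)$ be the space of real symmetric $d\times d$ matrices, $I$ the identity
matrix, and $\D$ the mixed discriminant. The pointwise inequality \cite[Theorem~B]{BO}
asserts that $\D(\,\cdot\,,\,\cdot\,,\bm C,Z,I^{[k-1]})$ is hyperbolic when the matrices
$\bm C$ are positive semidefinite and $Z$ is spectrally $k$-balanced. The original proof
shows that strict balance passes to principal submatrices and computes a base case. It then
obtains nondegeneracy by induction, from the equality cases in lower dimension, and finally
deforms $Z$ into $I$. We replace these steps by one estimate, valid for every $Z$.

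\begin{thmintro}\label{thm:B}
Let $1\leq k\leq d-2$, let $\bm C=(C_1,\ldots,C_{d-k-2})$ be a tuple of positive definite
matrices, and let $A\in\Sym^2(\R^d)$ satisfy $\D(A,\bm C,I^{[k+1]})=0$. Then
$\D(A,A,\bm C,I^{[k]})\leq0$, and for all $Z\in\Sym^2(\R^d)$,
\[
  \D(A,A,\bm C,Z,I^{[k-1]})\leq\beta_k(Z)\,\D(A,A,\bm C,I^{[k]}).
\]
\end{thmintro}

Thus all weakly $k$-balanced matrices $Z$ give forms that are nonpositive on the same
hyperplane, and hyperbolicity follows at once. The key observation is that, for a projection
$E$ of rank one, the arguments $I-kE,I,\ldots,I$ of a mixed discriminant can be exchanged
for $k$ copies of the positive semidefinite matrix $I-E$. This removes the negative
eigenvalues of $Z$ and makes Alexandrov's inequality~\cite{Alexandrov} directly applicable.

The closest earlier argument is due to Brauner, Ortega-Moreno, and
Schuster~\cite[Theorem~2]{BOS}. They prove an Alexandrov--Fenchel inequality for averages of
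mixed volumes whose reference bodies include copies of a disk $\BB\cap v^\perp$, by using a
test function to show that all these forms are nonpositive on a common hyperplane. Our
Lemma~\ref{lem:disk} is the matrix counterpart of that step, with $I-E$ in the role of the
disk. Adding forms with a common nonpositive hyperplane is also the device behind a lemma of
Anari, Liu, Oveis Gharan, and Vinzant~\cite[Lemma~3.3]{ALOV}. When $\bm C$ is empty, our
hyperplane consists of the trace-free matrices, which are used in the base case of~\cite{BO}.
What we add is a decomposition of an arbitrary matrix $Z$ (Lemma~\ref{lem:split}) and a bound
for its positive semidefinite remainder (Lemma~\ref{lem:remainder}). The case $j=2$, which
\cite{BOS} covers for averages over disks, is outside the scope of both~\cite{BO} and the
present article.

\subsection*{Organization of the article}

Section~\ref{sec:hyp} records the one fact about quadratic forms that we need.
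Theorem~\ref{thm:B} is proved in Section~\ref{sec:discr} and Theorem~\ref{thm:A} in
Section~\ref{sec:vol}. No result of~\cite{BO} or~\cite{BOS} is used in the proofs.

\section{Hyperbolic quadratic forms}\label{sec:hyp}

The next lemma is standard; compare \cite[Lemma~2.9]{SvH}.

\begin{lem}\label{lem:hyp}
Let $Q$ be a symmetric bilinear form on a real vector space, and suppose that $Q$ is negative
semidefinite on the kernel of a linear form. Then $Q(x,y)^2\geq Q(x,x)Q(y,y)$ for all $x,y$
with $Q(y,y)\geq0$.
\end{lem}

\begin{proof}
Otherwise the Gram matrix of $x$ and $y$ is positive definite. They then span a plane on
which $Q$ is positive definite, and this plane contains a nonzero element of the kernel.
\end{proof}

\section{Mixed discriminant inequalities}\label{sec:discr}

\subsection{Preparations}

The mixed discriminant is the symmetric $d$-linear form on $\Sym^2(\R^d)$ with
$\D(A,\ldots,A)=\det A$. We use three classical facts.
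\begin{enumerate}[label=(D\arabic*)]
\item\label{D:pos} $\D$ is nonnegative on positive semidefinite matrices. It is positive if
one argument is positive semidefinite and nonzero and the others are positive definite
\cite[Lemma~2.6]{SvH}.
\item\label{D:rank} $\D(E,E,A_3,\ldots,A_d)=0$ if $E$ has rank one, because $\det(X+sE)$ is
affine in $s$ for every $X$.
\item\label{D:Alex} \emph{Alexandrov's inequality} \cite{Alexandrov}, \cite[Theorem~1.3]{SvH}:
if $A$ is symmetric and $B,A_3,\ldots,A_d$ are positive semidefinite, then
\[
  \D(A,B,A_3,\ldots,A_d)^2\geq\D(A,A,A_3,\ldots,A_d)\,\D(B,B,A_3,\ldots,A_d).
\]
\end{enumerate}

Fix $k$ and $\bm C$ as in Theorem~\ref{thm:B}, and abbreviate
\[
  [A_1A_2\cdots A_{k+2}]=\frac{\D(A_1,\ldots,A_{k+2},\bm C)}{\D(I^{[k+2]},\bm C)}.
\]
Products and powers inside these brackets are formal and commutative; they are never matrix
products. By multilinearity they can be expanded like polynomials, and $[I^{k+2}]=1$. If $E$
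is an orthogonal projection of rank one, then \ref{D:rank} allows us to drop every term that
contains $E^2$. Hence, inside brackets,
\begin{equation}\label{eq:rules}
  (I-E)^k=(I-kE)\,I^{k-1}
  \qquad\text{and}\qquad
  (I+kE)(I-E)^k=I^{k+1}.
\end{equation}

\begin{lem}\label{lem:split}
Let $Z\in\Sym^2(\R^d)$ have eigenvalues $\lambda_1\leq\cdots\leq\lambda_d$, and set
$m(Z)=(\lambda_1+\cdots+\lambda_k)/k$. There are numbers $c_i\geq0$, orthogonal projections
$E_i$ of rank one, and a positive semidefinite matrix $P$ with
$\lambda_{\max}(P)=\lambda_d-\lambda_{k+1}$ such that, for all $X,Y\in\Sym^2(\R^d)$,
\begin{equation}\label{eq:split}
  [XYZI^{k-1}]=m(Z)\,[XYI^k]+\sum_{i=1}^k c_i\,[XY(I-E_i)^k]+[XYPI^{k-1}].
\end{equation}
In particular, if $X$ and $Y$ are positive semidefinite, then
\begin{equation}\label{eq:lower}
  [XYZI^{k-1}]\geq m(Z)\,[XYI^k].
\end{equation}
\end{lem}

\begin{proof}
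Write $Z=\sum_{i=1}^d\lambda_iE_i$, where the $E_i$ project onto the vectors of an orthonormal
eigenbasis. Put $c_i=(\lambda_{k+1}-\lambda_i)/k$ for $i\leq k$, and
$P=\sum_{i>k}(\lambda_i-\lambda_{k+1})E_i$. Since $m(Z)+c_1+\cdots+c_k=\lambda_{k+1}$, we have
\[
  Z=m(Z)\,I+\sum_{i=1}^k c_i\,(I-kE_i)+P.
\]
The first rule in~\eqref{eq:rules} gives~\eqref{eq:split}, and \ref{D:pos} then
gives~\eqref{eq:lower}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}

Consider the hyperplane
\[
  H=\{X\in\Sym^2(\R^d):[XI^{k+1}]=0\}.
\]
Applying \ref{D:Alex} with $B=I$ shows that
\begin{equation}\label{eq:negative}
  [X^2I^k]\leq0\qquad\text{for all }X\in H.
\end{equation}
We estimate the other terms of~\eqref{eq:split} on $H$ in two lemmas.

\begin{lem}\label{lem:disk}
If $A\in H$ and $E$ is an orthogonal projection of rank one, then $[A^2(I-E)^k]\leq0$.
\end{lem}

\begin{proof}
Let $B=I+kE$. By the second rule in~\eqref{eq:rules},
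\[
  [AB(I-E)^k]=[AI^{k+1}]=0
  \qquad\text{and}\qquad
  [B^2(I-E)^k]=[BI^{k+1}]>0.
\]
Both $B$ and $I-E$ are positive semidefinite, so the claim follows from \ref{D:Alex}.
\end{proof}

\begin{lem}\label{lem:remainder}
If $A\in H$ and $P$ is positive semidefinite, then
\[
  [A^2PI^{k-1}]\leq-\frac{\lambda_{\max}(P)}{k+1}\,[A^2I^k].
\]
\end{lem}

\begin{proof}
We may assume that $\lambda_{\max}(P)=1$. Let $p=[PI^{k+1}]>0$ and $q=[P^2I^k]$. Then
$P-pI\in H$ and $[(P-pI)^2I^k]=q-p^2$. We apply \ref{D:Alex} with $B=I$, and then the ordinary
Cauchy--Schwarz inequality for the semidefinite form in~\eqref{eq:negative}:
\begin{equation}\label{eq:CS}
  p\,[A^2PI^{k-1}]\leq[API^k]^2=[A(P-pI)I^k]^2\leq-[A^2I^k]\,(p^2-q).
\end{equation}
It remains to show that $p^2-q\leq p/(k+1)$. As $P$ and $I-P$ are positive semidefinite, the
polynomial
\[
  g(s)=[(I-P+sP)^{k+2}]=\sum_i w_is^i
\]
has nonnegative coefficients, and $\sum_iw_i=g(1)=1$. Hence
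$(\sum_i iw_i)^2\leq\sum_i i^2w_i$, that is, $g'(1)^2\leq g''(1)+g'(1)$. Here $g'(1)=(k+2)p$
and $g''(1)=(k+2)(k+1)q$. Therefore $(k+2)p^2\leq(k+1)q+p$, which implies
$(k+1)(p^2-q)\leq p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The hypothesis says that $A\in H$, so the first assertion is~\eqref{eq:negative}. Taking
$X=Y=A$ in~\eqref{eq:split} and inserting Lemmas~\ref{lem:disk} and~\ref{lem:remainder}, we
obtain
\[
  [A^2ZI^{k-1}]\leq\Big(m(Z)-\frac{\lambda_d-\lambda_{k+1}}{k+1}\Big)[A^2I^k]
  =\beta_k(Z)\,[A^2I^k].\qedhere
\]
\end{proof}

\subsection{Consequences}

With $d=n$ and $k=n-j$, the following corollary contains \cite[Theorem~B]{BO}.

\begin{cor}\label{cor:matrix}
Let $1\leq k\leq d-2$, and let $Z\in\Sym^2(\R^d)$ be positive semidefinite or weakly
$k$-balanced. If $A$ is symmetric and $B,C_1,\ldots,C_{d-k-2}$ are positive semidefinite, then
\[
  \D(A,B,\bm C,Z,I^{[k-1]})^2\geq\D(A,A,\bm C,Z,I^{[k-1]})\,\D(B,B,\bm C,Z,I^{[k-1]}).
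\]
\end{cor}

\begin{proof}
For positive semidefinite $Z$ this is \ref{D:Alex}. Suppose that $\beta_k(Z)\geq0$. By
continuity we may take the $C_i$ positive definite. Theorem~\ref{thm:B} shows that the form
$(X,Y)\mapsto[XYZI^{k-1}]$ is negative semidefinite on $H$. Moreover $[B^2ZI^{k-1}]\geq0$
by~\eqref{eq:lower}, since $m(Z)\geq\beta_k(Z)\geq0$. Now apply Lemma~\ref{lem:hyp}.
\end{proof}

\section{Mixed volume inequalities}\label{sec:vol}

\subsection{Preparations}

We identify a convex body $K$ with its support function $h_K$. The mixed volume extends to a
symmetric multilinear form on $C^2(\Sph)$, given by
\begin{equation}\label{eq:integral}
  \V(f_1,\ldots,f_n)=\frac1n\int_{\Sph}f_1\,\D(D^2f_2,\ldots,D^2f_n)\,d\omega,
\end{equation}
where $\omega$ is the surface measure and $\D$ is computed in $u^\perp$; see
\cite[Section~2]{SvH}. For arbitrary convex bodies, $n\V(K_1,\ldots,K_{n-1},\zeta)$ is the
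integral of $\zeta$ against their mixed area measure. It is therefore jointly continuous in
the bodies and in $\zeta$, for the Hausdorff metric and the uniform norm. The bodies of class
$C^\infty_+$, those for which $h_K$ is smooth and $D^2h_K$ is positive definite, are dense in
$\K^n$. For these facts see \cite[Sections~3.4 and~5.1]{Schneider}.

We also need the following standard result on elliptic operators, in the form in which it is
used in \cite[Section~3]{SvH}; see also \cite[Section~8.12]{GT}.
\begin{enumerate}[label=(E)]
\item\label{E} Let $\mathscr A$ be a second-order differential operator on $\Sph$ with smooth
coefficients and positive definite principal part. Suppose that $\mathscr A$ is symmetric with
respect to a measure $\mu$ with smooth positive density. Then $L^2(\mu)$ has an orthonormal
basis of smooth eigenfunctions of $\mathscr A$. There is a largest eigenvalue, it is simple,
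and it has a positive eigenfunction.
\end{enumerate}

\subsection{Proof of Theorem~\ref{thm:A}}

Throughout, $d=n-1$ and $k=n-j$, so that $1\leq k\leq d-2$.

\medskip\noindent\emph{Step 1: Reduction to smooth data.}
Let $\rho(Z)=\max\{\lambda_{\min}(Z),\beta_k(Z)\}$. The hypothesis on $\zeta$ says that
$\rho(D^2\zeta)\geq0$ on $\Sph$. The function $\rho$ is continuous, and
\[
  \rho(D^2(\zeta+\varepsilon))=\rho(D^2\zeta+\varepsilon I)=\rho(D^2\zeta)+\varepsilon.
\]
So for $\varepsilon>0$, every smooth function that is close enough to $\zeta+\varepsilon$ in
$C^2(\Sph)$ satisfies the hypothesis strictly. By continuity we may thus assume that $\zeta$ is
smooth with $\rho(D^2\zeta)>0$ everywhere, and that $K,L,M_1,\ldots,M_{j-2}$ are of class
$C^\infty_+$. After translating $M_1$, we also have $h:=h_{M_1}>0$.

\medskip\noindent\emph{Step 2: The operator.}
For $u\in\Sph$ and $X,Y\in\Sym^2(u^\perp)$, let
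\[
  Q_u(X,Y)=\D\big(X,Y,D^2h_{M_2}(u),\ldots,D^2h_{M_{j-2}}(u),D^2\zeta(u),I^{[k-1]}\big).
\]
For smooth functions $f,g$ we write $Q_u(f,g)$ in place of $Q_u(D^2f(u),D^2g(u))$. Since
$m(D^2\zeta)\geq\rho(D^2\zeta)>0$, it follows from~\eqref{eq:lower} and \ref{D:pos} that
\begin{equation}\label{eq:elliptic}
  Q_u(X,Y)>0\quad\text{if $X\neq0$ is positive semidefinite and $Y$ is positive definite.}
\end{equation}
By~\eqref{eq:integral}, the expression
\[
  T(f_0,f_1,f_2):=\V(f_0,f_1,f_2,M_2,\ldots,M_{j-2},\zeta,\BB^{[k-1]})
  =\frac1n\int_{\Sph}f_0\,Q_u(f_1,f_2)\,d\omega
\]
is symmetric in $f_0,f_1,f_2$. Following~\cite{SvH}, define
\[
  \mathscr Af=h\,\frac{Q_u(f,h)}{Q_u(h,h)},
  \qquad
  d\mu=\frac{Q_u(h,h)}{nh}\,d\omega.
\]
Then $\pair{g}{\mathscr Af}=T(g,f,h)$ in $L^2(\mu)$, so $\mathscr A$ is symmetric. Its
principal part, evaluated at $w\in u^\perp$, equals $h\,Q_u(w\otimes w,D^2h)/Q_u(h,h)$, and
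this is positive for $w\neq0$ by~\eqref{eq:elliptic}. Hence \ref{E} applies. We have
$\mathscr Ah=h$, and two positive functions are never orthogonal. So the largest eigenvalue
is~$1$, and its eigenspace is spanned by~$h$.

\medskip\noindent\emph{Step 3: The spectral gap.}
Corollary~\ref{cor:matrix} gives $Q_u(f,h)^2\geq Q_u(f,f)\,Q_u(h,h)$ at every point $u$.
Consequently, for smooth $f$,
\[
  \pair{\mathscr Af}{\mathscr Af}
  =\frac1n\int_{\Sph}h\,\frac{Q_u(f,h)^2}{Q_u(h,h)}\,d\omega
  \geq T(h,f,f)=T(f,f,h)=\pair{f}{\mathscr Af}.
\]
Every eigenvalue $\theta$ therefore satisfies $\theta^2\geq\theta$, so all eigenvalues other
than $1$ are nonpositive. Expanding in eigenfunctions, we find that
$T(f,f,h)=\pair{f}{\mathscr Af}\leq0$ for every smooth $f$ with $\pair{f}{h}=0$. Finally,
$T(h_L,h_L,h)=T(h,h_L,h_L)>0$ by~\eqref{eq:elliptic}. Lemma~\ref{lem:hyp}, applied to
$T(\,\cdot\,,\,\cdot\,,h)$ on $C^\infty(\Sph)$, yields
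\[
  T(h_K,h_L,h)^2\geq T(h_K,h_K,h)\,T(h_L,h_L,h),
\]
which is~\eqref{eq:AF}. \qed

\subsection{Consequences}

The Brunn--Minkowski type inequality of \cite[Theorem~C]{BO}, which answers a question of
Colesanti, Hug, and Saor\'in G\'omez~\cite{CHS}, carries over to weakly balanced functions by
the usual argument.

\begin{cor}
Let $j$ and $\zeta$ be as in Theorem~\ref{thm:A}, and let
$\mathcal F(K)=\V(K^{[j]},\zeta,\BB^{[n-j-1]})$. Then $\mathcal F\geq0$, and
$\mathcal F^{1/j}$ is concave on $\K^n$ with respect to Minkowski addition. In particular,
$\mathcal F$ is log-concave.
\end{cor}

\begin{proof}
By Step~1 we may assume that $\zeta$ is smooth with $\rho(D^2\zeta)>0$, and that $K,L$ are of
class $C^\infty_+$. The numbers $a_i=\V(K^{[j-i]},L^{[i]},\zeta,\BB^{[n-j-1]})$ are then
positive, as at the end of Step~3, and they form a log-concave sequence by
Theorem~\ref{thm:A}. Hence $a_i\geq a_0^{1-i/j}a_j^{i/j}$, and for $t\in[0,1]$,
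\[
  \mathcal F((1-t)K+tL)=\sum_{i=0}^j\binom ji(1-t)^{j-i}t^ia_i
  \geq\big((1-t)\,a_0^{1/j}+t\,a_j^{1/j}\big)^j.\qedhere
\]
\end{proof}

\begin{rem}
The Hessians that arise from mean section operators in \cite[Section~6]{BO} satisfy the
stronger condition $\tr Z\geq(d-k)\lambda_d$. For such $Z$, take
$c_i=(\lambda_d-\lambda_i)/k$ for all $i$. Then $Z=c_0I+\sum_{i=1}^dc_i(I-kE_i)$ with
$c_0=(\tr Z-(d-k)\lambda_d)/k\geq0$. No remainder occurs, so in that application the pointwise
inequality already follows from~\eqref{eq:negative} and Lemma~\ref{lem:disk}.
\end{rem}

\begin{thebibliography}{9}

\bibitem{Alexandrov}
A.~D. Alexandrov,
\emph{Zur Theorie der gemischten Volumina von konvexen K\"orpern. IV. Die gemischten
Diskriminanten und die gemischten Volumina},
Mat. Sbornik N.S. \textbf{3} (1938), 227--251.

\bibitem{ALOV}
N. Anari, K. Liu, S. Oveis Gharan, and C. Vinzant,
\emph{Log-concave polynomials III: Mason's ultra-log-concavity conjecture for independent sets
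of matroids}, \texttt{arXiv:1811.01600}.

\bibitem{BO}
L. Brauner and O. Ortega-Moreno,
\emph{Hyperbolicity beyond convexity in the Alexandrov--Fenchel inequality} (2026),
\texttt{arXiv:2610.08746}.

\bibitem{BOS}
L. Brauner, O. Ortega-Moreno, and F.~E. Schuster,
\emph{Radon transforms of projection functions and Aleksandrov--Fenchel inequalities} (2026),
\texttt{arXiv:2610.18268}.

\bibitem{CHS}
A. Colesanti, D. Hug, and E. Saor\'in G\'omez,
\emph{Monotonicity and concavity of integral functionals involving area measures of convex
bodies}, Commun. Contemp. Math. \textbf{19} (2017), 1650033.

\bibitem{GT}
D. Gilbarg and N.~S. Trudinger,
\emph{Elliptic partial differential equations of second order},
Springer, Berlin, 2001.

\bibitem{Schneider}
R. Schneider,
\emph{Convex bodies: the Brunn--Minkowski theory}, 2nd ed.,
Cambridge University Press, Cambridge, 2014.

\bibitem{SvH}
Y. Shenfeld and R. van Handel,
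\emph{Mixed volumes and the Bochner method},
Proc. Amer. Math. Soc. \textbf{147} (2019), 5385--5402, \texttt{arXiv:1811.08710}.

\end{thebibliography}

\end{document}
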